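\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\usepackage{algorithm,algorithmic}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Xe}{X_{\mathrm{even}}}
\newcommand{\Xo}{X_{\mathrm{odd}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{df}{Definition}

\title[The number of simply typable $\lambda$-terms]
{Asymptotic enumeration of simply typable $\lambda$-terms, limit laws and uniform sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the closed $\lambda$-terms that admit a simple type, in the classical size models where all variables have the same size. The generating function diverges and no recurrence for its coefficients is known. We write the number of typable terms as a sum over the number of abstractions, find the growth of the summands by colouring types, and apply the discrete Laplace method. If variables have size zero, a random closed term of size $n$ is typable with probability $3^{-n+o(n)}$, and the number of typable terms is $(4/3)^{n+o(n)}$ times the $n$-th Bell number. If variables have size one, the probability is $3^{-n/2+o(n)}$. This answers, with the exact exponential rate, a question of David, Grygiel, Kozik, Raffalli, Theyssier and Zaionc.

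We then prove a large deviation principle for the shape of a random typable term. Such a term has about $n/\log n$ abstractions, and two thirds of its applications lie in unboundedly long argument lists. Finally, we give an exactly uniform sampler for typable terms that runs in subexponential expected time.
\end{abstract}

\maketitle

\section{Introduction}

Simply typed $\lambda$-terms form the core of functional programming languages and encode the proofs of minimal logic~\cite{Hin}. Random typable terms are used to test compilers~\cite{PCRH}, which raises the questions of how many such terms exist and what most of them look like. The quantitative study of $\lambda$-terms goes back to experiments by Wang~\cite{Wang} and to David et al.~\cite{DGKRTZ}, who proved that almost all closed terms are strongly normalizing when variables have size zero. Bounds for the number of closed terms were given in~\cite{DGKRTZ,BGGJ}. Precise asymptotics are known for several subclasses, such as terms of bounded unary height~\cite{BGGG} and terms in which every variable is used a bounded number of times~\cite{BGJ,BGGJ,Bod}.

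Much less is known about typable terms. Their density among closed terms is one of the open questions at the end of~\cite{DGKRTZ}. Grygiel and Lescanne~\cite{GL} counted them for small sizes by exhaustive search, observed that their proportion is small, and asked for the structure of a typical one; see also~\cite{Les}. Bendkowski, Grygiel and Tarau~\cite{BGT} list both counting and efficient uniform generation as open problems. Rigorous results exist in two other settings. If the size of a variable is its de Bruijn index written in unary, the number of terms grows only exponentially and typable terms have density zero~\cite{BGLZ}. Asada et al.~\cite{AKST} study typed terms under fixed bounds on order, arity and number of variables. Here we impose no such bounds and give all variables the same size. As far as we know, the exponential order of the proportion of typable terms in this setting had been neither determined nor conjectured.

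Our summation over the number of abstractions parallels the work of Azzouz, Bodini, Durand and Gittenberger~\cite{ABDG} on histories of growing graphs. A history with $k$ vertices offers $\binom k2$ or $k^2$ choices for its next edge, so the generating function diverges. They express its coefficients as positive sums over $k$ whose terms are geometric in the length, and evaluate such a sum by the discrete Laplace method near $k=n/\log n$. They also sample histories by drawing $k$ first, with a bias that compensates for a many-to-one correspondence. In a $\lambda$-term, abstractions play the part of vertices and variable occurrences that of edges. There is, however, no generating function from which to read off the geometric ratio. The main work is to show that for typable terms with $k$ abstractions the ratio is $4k/3$, against $4k$ for all terms, with an error that is uniform in the range where the saddle point lies.

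We prove three results. The first determines the number of typable closed terms of size $n$ up to a factor $\exp(O(n\log\log n/\log n))$. It shows that their proportion is $3^{-n+o(n)}$ for variables of size zero and $3^{-n/2+o(n)}$ for variables of size one. The second is a joint large deviation principle for the number of abstractions and the number of applications in long argument lists. The third is a uniform sampler with expected running time $\exp(O(n\log\log n/\log n))$. We do not obtain an asymptotic equivalent for the counting sequence.

\medskip
Section~\ref{sec:model} sets up the model. In Section~\ref{sec:trees} we encode typable terms by coloured trees and derive the upper bound. Section~\ref{sec:count} contains the lower bound and the asymptotic analysis. The limit laws are proved in Section~\ref{sec:laws}, and the sampler is presented in Section~\ref{sec:sampler}.

\subsubsection*{Notations and facts}
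We put $x_+=\max(x,0)$ and
\[
\eta_n=\frac{n\log\log n}{\log n},\qquad
H(N,k)=k\log\Big(2+\frac Nk\Big),\qquad
I(s)=s-1-\log s .
\]
The function $H$ increases in both arguments. The function $I$ is nonnegative, vanishes only at $s=1$, and satisfies $s\le 2I(s)+2$. The Catalan numbers satisfy $4^N/(8N^2)\le \Cat_{N-1}\le4^N$. For the Lambert function, defined by $W(x)e^{W(x)}=x$, and the Bell numbers $B_n$ we have~\cite{dB}
\begin{equation}\label{eq:W}
W(x)=\log\frac{x}{\log x}+O\Big(\frac{\log\log x}{\log x}\Big),
\qquad
\log B_n=n\log\frac{n}{e\log n}+O(\eta_n).
\end{equation}

\section{The model: closed $\lambda$-terms and simple types}\label{sec:model}

Terms are generated by $M::=x\mid (M\,M)\mid\lambda x.M$ and are taken up to renaming of bound variables. Occurrences of variables are called \emph{leaves}. A term is \emph{closed} if all its leaves are bound, and \emph{normal} if it has no subterm $(\lambda x.P)\,Q$. Types are generated by $\tau::=o\mid\tau\to\tau$. Application associates to the left and the arrow to the right.

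\begin{df}
Let $M$ be a closed term whose abstractions bind distinct names. A \emph{typing} of $M$ gives a type to each variable and to each occurrence of a subterm, subject to three rules. A leaf has the type of its variable. If $PQ$ has type $\tau$ and $Q$ has type $\sigma$, then $P$ has type $\sigma\to\tau$. If $x$ has type $\sigma$ and $P$ has type $\tau$, then $\lambda x.P$ has type $\sigma\to\tau$. We call $M$ \emph{typable} if it has a typing.
\end{df}

Further atomic types would not enlarge the class, since all of them can be replaced by $o$.

Fix an integer $d\ge1$. Abstractions and applications have size $1$, and leaves have size $d-1$. Thus $d=1$ is the model of~\cite{DGKRTZ,GL}, and $d=2$ is that of~\cite{BGGJ,BGGG}. A term with $N$ leaves and $k$ abstractions has $N-1$ applications and size $n=k+dN-1$. We call $k\ge1$ \emph{admissible} for $n$ if $N=(n+1-k)/d$ is a positive integer. Whenever $n$ and $k$ are given, $N$ denotes this integer.

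Let $L_{N,k}$ count the closed terms with $N$ leaves and $k$ abstractions, and let $T_{N,k}$ count the typable ones. The numbers of closed terms and of typable closed terms of size $n$ are
\[
L_n=\sum_{k\text{ admissible}}L_{N,k},\qquad T_n=\sum_{k\text{ admissible}}T_{N,k}.
\]
For $d=1$ these are the sequences A220894 and A220471 of the OEIS.

Every application can be written uniquely as $P\,Q_1\cdots Q_r$, where $P$ is a leaf or an abstraction and $r\ge1$. We call $r$ its \emph{rank}. For $R\ge1$, let $Y_R(M)$ be the number of applications in $M$ of rank greater than $R$.

\begin{remark}\label{rem:chains}
The terms $\lambda x_1\ldots\lambda x_k.\,x_{i_1}(x_{i_2}(\cdots(x_{i_{N-1}}\,x_k)\cdots))$ with all $i_j<k$ are typable: give $x_k$ the type $o$ and the other variables the type $o\to o$. Hence $T_{N,k}\ge(k-1)^{N-1}$, and $\sum_nT_nt^n$ has radius of convergence zero.
\end{remark}

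For untyped terms a rough estimate suffices. Its lower half is taken from~\cite{DGKRTZ}.

\begin{lemma}\label{lem:untyped}
Uniformly for $N,k\ge1$ we have $\log L_{N,k}=N\log(4k)+O(H(N,k))$. The same holds for closed normal terms.
\end{lemma}

\begin{proof}
Placing all abstractions on top of a binary tree gives $\Cat_{N-1}k^N$ closed normal terms. Conversely, a closed term is specified by a binary tree with $N$ leaves, a distribution of $k$ abstractions above its $2N-1$ nodes, and a binder for each leaf. Therefore
\[
\Cat_{N-1}k^N\le L_{N,k}\le\binom{2N+k-2}{k}\Cat_{N-1}k^N .
\]
The binomial coefficient is at most $(e(2N+k)/k)^k$, and $\log(8N^2)=O(H(N,1))$.
\end{proof}

\section{A correspondence between typable terms and coloured trees}\label{sec:trees}

We begin by explaining where the constant $4/3$ comes from; this paragraph is not used in the proofs. Fix types for $k$ variables and give each leaf the weight $z/k$. Let $X_\tau$ be the total weight of the abstraction-free terms of type $\tau$, and put $X=\sum_\tau X_\tau$. Then $X=z+\sum_{\sigma,\tau}X_{\sigma\to\tau}X_\sigma$. The graph joining each type $\sigma\to\tau$ to $\sigma$ is a forest, so the theorem of Motzkin and Straus~\cite{MS} bounds the last sum by $X^2/4$. One more variable, used only once, can be applied to any list of typable terms. These lists have weight $1/(1-X)$, and $X=1$ is possible as early as $z=3/4$.

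The difficulty is that the types are not fixed in advance, and there are too many typings for a union bound. We therefore record only one of four colours for each type, and only at argument positions that are used often. We pay first for this record and then for the term, as in the two-part codes of information theory~\cite{Ris}.

\subsection{From terms to trees}
Fix $N,k\ge1$ and put $m=N+k$. By a \emph{tree} we mean a plane rooted tree whose nodes are labelled with the $2k$ letters $x_1,\dots,x_k,\lambda_1,\dots,\lambda_k$. The $i$-th child of a node has \emph{rank} $i$. A \emph{typing} of a tree gives a type to each node and a type $\Gamma(y)$ to each letter $y$. We require that
\begin{equation}\label{eq:typing}
\Gamma(y)=\sigma_1\to\dots\to\sigma_r\to\tau
\end{equation}
whenever a node with label $y$ has type $\tau$ and its children have types $\sigma_1,\dots,\sigma_r$.

Let $M$ be a closed term with $N$ leaves and $k$ abstractions. Number the abstractions in any of the $k!$ ways, and call the variable of the $i$-th one $x_i$. Define a tree $[M]$ recursively as follows, where $r\ge0$. The tree $[x_i\,Q_1\cdots Q_r]$ has root $x_i$ and subtrees $[Q_1],\dots,[Q_r]$. The tree $[(\lambda x_i.P)\,Q_1\cdots Q_r]$ has root $\lambda_i$ and subtrees $[P],[Q_1],\dots,[Q_r]$.

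\begin{lemma}\label{lem:trees}
The tree $[M]$ determines $M$ and the numbering. It has $m$ nodes, and each $\lambda_i$ occurs exactly once. The number of its nodes of rank greater than $R$ lies between $Y_R(M)$ and $Y_R(M)+k$. Every typing of $M$ induces a typing of $[M]$.
\end{lemma}

\begin{proof}
The first two claims are clear from the construction. The arguments $Q_j$ of a leaf become nodes of rank $j$, and those of an abstraction become nodes of rank $j+1$. This gives the third claim. For the last, give each node the type of the subterm it represents, and let $\Gamma(x_i)$ be the type of $x_i$. If $P$ has type $\tau$ and $\lambda x_i.P$ has type $\tau'$, set $\Gamma(\lambda_i)=\tau\to\tau'$. Then \eqref{eq:typing} holds at every node.
\end{proof}

\subsection{Coloured trees and their weights}
The \emph{colour} of a type is the element of $\ZZ/4\ZZ$ defined by
\[
\chi(o)=0,\qquad \chi(\sigma\to\tau)=\chi(\sigma)+1 .
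\]

\begin{df}
A \emph{table} $\mathbf u$ assigns to each letter $y$ a nonempty word $u_{y,0}u_{y,1}\cdots u_{y,\ell_y}$ over $\ZZ/4\ZZ$. A child of a node labelled $y$ is \emph{tied} if its rank is at most $\ell_y$, and \emph{loose} otherwise. A node is \emph{exceptional} if it has a loose child, and \emph{regular} otherwise. A \emph{$\mathbf u$-coloured tree} is a tree with a colour in $\ZZ/4\ZZ$ at each node, such that
\begin{enumerate}
\item[(i)] a regular node with label $y$ and $r$ children has colour $u_{y,r}$;
\item[(ii)] a tied child of rank $i$ of a node labelled $y$ has colour $u_{y,i-1}-1$.
\end{enumerate}
\end{df}

Put $q(\mathbf u)=\prod_y8^{-(\ell_y+1)}$. Since $\sum_{\ell\ge0}4^{\ell+1}8^{-(\ell+1)}=1$, this is a probability distribution on tables.

Fix $\vartheta\in(0,2)$ and set $z=\vartheta-\vartheta^2/4$. Then $0<z<1$ and $z/\vartheta<1$. So we may choose $\beta>1$ and an integer $D$, depending only on $\vartheta$, such that
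\[
\rho:=\beta z/\vartheta<1,\qquad \beta^D\ge8 .
\]
For an integer $R\ge1$ let
\[
\eps=\frac{k}{2m},\qquad
\zeta=\frac{z}{1+5\eps+z^R/(1-\rho)},\qquad
p(x_i)=\frac{N}{km},\qquad p(\lambda_i)=\frac1m .
\]
Note that $\eps\le1/2$ and $\sum_yp(y)=1$. The \emph{weight} $w(t)$ of a $\mathbf u$-coloured tree $t$ is the product of the following factors:
\begin{itemize}
\item $\zeta p(y)$ for each node with label $y$;
\item $\beta/\vartheta$ for each tied child of rank greater than $R$;
\item $(1-\eps)/\vartheta$ for each loose child;
\item $\eps^2$ for each exceptional node.
\end{itemize}

\begin{lemma}\label{lem:total}
For every table $\mathbf u$, the $\mathbf u$-coloured trees with at most $m$ nodes have total weight less than $\vartheta$.
\end{lemma}

\begin{proof}
For $0\le v\le1$, multiply the weight of each tree by $v$ to the number of its nodes. Let $X_c=X_c(v)$ be the resulting total weight of the $\mathbf u$-coloured trees with at most $m$ nodes and root colour $c$. Put $\Xe=X_0+X_2$ and $\Xo=X_1+X_3$. These are polynomials in $v$ that vanish at $v=0$.

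\medskip\noindent
\emph{Step 1: A quadratic inequality.}
Suppose that, for some $v$,
\begin{equation}\label{eq:region}
\Xe\le z,\qquad \Xo\le z,\qquad \Xe+\Xo\le\vartheta .
\end{equation}
Summed over all possible subtrees, a tied child then contributes at most $z$ if its rank is at most $R$, and at most $\rho$ otherwise. A loose child contributes at most $1-\eps$. We sort the trees according to their root.

Trees with a single node have total weight at most $\zeta$.

Next, let the root be regular, with label $y$ and $r$ children, where $1\le r\le R$. Detach the last subtree and give the root the colour $c=u_{y,r-1}$. We obtain two $\mathbf u$-coloured trees, with root colours $c$ and $c-1$. They determine the original tree, and their weights multiply to its weight. The total is therefore at most
\[
\sum_{c\in\ZZ/4\ZZ}X_cX_{c-1}=\Xe\Xo .
\]

Regular roots with more than $R$ children contribute at most
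\[
\zeta\sum_yp(y)\sum_{r>R}z^R\rho^{r-R}\le\frac{\zeta z^R}{1-\rho}.
\]

An exceptional root may have any of the four colours, and its tied children contribute at most $1$. These trees contribute at most $4\zeta\eps^2\sum_{j\ge1}(1-\eps)^j\le4\zeta\eps$.

Adding up and using the definition of $\zeta$, we see that \eqref{eq:region} implies
\begin{equation}\label{eq:quadratic}
\Xe+\Xo<z+\Xe\Xo .
\end{equation}

\medskip\noindent
\emph{Step 2: Continuity.}
All three inequalities in \eqref{eq:region} are strict at $v=0$. Suppose that one of them becomes an equality in $(0,1]$, and take the least such $v$. Then \eqref{eq:region} holds at $v$, and hence so does \eqref{eq:quadratic}. If $\Xe=z$, it gives $(1-z)\Xo<0$, which is impossible. The case $\Xo=z$ is symmetric. If $\Xe+\Xo=\vartheta$, it gives $\vartheta<z+\vartheta^2/4=\vartheta$, which is again impossible. Thus $\Xe+\Xo<\vartheta$ at $v=1$.
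\end{proof}

\subsection{The code of a typed term}
Take a closed term $M$ with $N$ leaves and $k$ abstractions, a numbering, and a typing. For each letter $y$, let $\ell_y$ be the largest $\ell\ge1$ such that at least $D$ nodes of $[M]$ with label $y$ have at least $\ell$ children. If there is no such $\ell$, put $\ell_y=0$. By \eqref{eq:typing}, for $0\le r\le\ell_y$ we can remove the first $r$ argument types from $\Gamma(y)$. Let $u_{y,r}$ be the colour of the type that remains. Finally, give each node of $[M]$ the colour of its type, and call the result $t$.

Condition (i) holds by \eqref{eq:typing}. For (ii), note that $u_{y,i-1}$ is the colour of a type of the form $\sigma_i\to\tau'$, so it equals $\chi(\sigma_i)+1$. Hence $t$ is $\mathbf u$-coloured. We call $(\mathbf u,t)$ the \emph{code} of the numbered and typed term.

\begin{lemma}\label{lem:code}
The code satisfies $q(\mathbf u)\,w(t)\ge\vartheta^{-Y_R(M)}/(k!\,U)$, where
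\begin{equation}\label{eq:U}
U=\frac{m^k}{k!}\Big(\frac{km}{N}\Big)^N\big((1-\eps)\zeta\big)^{-m}\;8^{2k(R+1)}\;2^{k+2kDR}\;\eps^{-4kD}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y'$ be the number of tied children of rank greater than $R$, let $Y''$ be the number of loose children, and let $Z$ be the number of exceptional nodes. Then
\[
w(t)=\zeta^m\Big(\frac N{km}\Big)^Nm^{-k}\,\beta^{Y'}\,\vartheta^{-Y'-Y''}\,(1-\eps)^{Y''}\,\eps^{2Z}.
\]
By the maximality of $\ell_y$, each letter labels fewer than $D$ exceptional nodes. Thus $Z\le2kD$, and clearly $Y''\le m$.

If $\ell_y>R$, then at least $D$ nodes with label $y$ have $\ell_y$ tied children. Hence $Y'\ge D\sum_y(\ell_y-R)_+$. Since $\beta^D\ge8$, this gives
\[
q(\mathbf u)\,\beta^{Y'}\ge\prod_y8^{(\ell_y-R)_+-\ell_y-1}\ge8^{-2k(R+1)} .
\]

The sum $Y'+Y''$ counts all nodes of rank greater than $R$, together with the loose children of rank at most $R$. There are at most $RZ$ of the latter. By Lemma~\ref{lem:trees},
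\[
Y_R(M)\le Y'+Y''\le Y_R(M)+k+2kDR .
\]
We use the left inequality if $\vartheta\le1$ and the right one if $1<\vartheta<2$. In both cases $\vartheta^{-Y'-Y''}\ge\vartheta^{-Y_R(M)}2^{-k-2kDR}$. Multiplying the bounds proves the lemma.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\vartheta\in(0,2)$ and $z=\vartheta-\vartheta^2/4$. There is a constant $C=C(\vartheta)$ such that for all $N,k,R\ge1$,
\begin{equation}\label{eq:tilted}
\sum_M\vartheta^{-Y_R(M)}\le\vartheta U\le\Big(\frac kz\Big)^N\exp\Big(C\big(kR+H(N,k)+Nz^R\big)\Big),
\end{equation}
where $M$ runs over the typable closed terms with $N$ leaves and $k$ abstractions.
\end{prop}

\begin{proof}
Choose one typing for each $M$. By Lemma~\ref{lem:trees}, different pairs of a term and a numbering have different codes. Sum Lemma~\ref{lem:code} over these pairs and apply Lemma~\ref{lem:total}:
\[
\frac1U\sum_M\vartheta^{-Y_R(M)}\le\sum_{\mathbf u}q(\mathbf u)\sum_tw(t)\le\vartheta .
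\]
It remains to estimate \eqref{eq:U}. We have $(m/N)^N\le e^k$. Both $m^k/k!\le(em/k)^k$ and $\eps^{-4kD}$ are $\exp(O(H(N,k)))$. Finally, $m\eps=k/2$ and $(1-\eps)^{-1}\le e^{2\eps}$, so
\[
\big((1-\eps)\zeta\big)^{-m}\le z^{-m}\exp\Big(7m\eps+\frac{mz^R}{1-\rho}\Big)=z^{-N}\exp\big(O(k+Nz^R)\big).\qedhere
\]
\end{proof}

For plain counting we use the \emph{standard parameters}: $\vartheta=1$, $z=3/4$, $\beta=7/6$, $\rho=7/8$, $D=14$, and the least $R\ge1$ with $(3/4)^R\le k/N$. Then $kR+Nz^R=O(H(N,k))$. Writing $U_{N,k}$ for the corresponding value of $U$, we obtain an absolute constant $C$ such that
\begin{equation}\label{eq:upper}
T_{N,k}\le U_{N,k}\le\Big(\frac{4k}3\Big)^N e^{CH(N,k)}\qquad(N,k\ge1).
\end{equation}

\section{The number of typable terms}\label{sec:count}

The ratio $4k/3$ in \eqref{eq:upper} is attained by many different choices of types for the variables. Using them together gives the following lower bound.

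\begin{prop}\label{prop:lower}
Let $k\to\infty$ and $\mu=N/k\to\infty$, with $\mu\le\sqrt k$. Then the number of typable closed normal terms with $N$ leaves and $k$ abstractions is at least
\[
\Big(\frac{4k}3\Big)^N\exp\Big(\Big(\frac13-o(1)\Big)k\log\log\mu\Big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: Families of typable terms.}
Put $J=\lfloor\frac13\log_2\mu\rfloor$ and $\kappa=J^{-1}\sum_{j=J+1}^{2J}2^{-j}$, so that $J\to\infty$ and $\kappa\to0$. Let $b$ be the largest multiple of $J$ with $3b(1-\kappa)\le k-1$, and set
\[
a=k-1-b,\qquad \xi=\frac1{4b(1-\kappa)} .
\]
Then $b\sim k/3$, $\xi b\to1/4$, $1/\xi=\frac43k-O(J)$ and $a\ge b(2-3\kappa)$.

An \emph{arity vector} $\mathbf j=(j_1,\dots,j_b)$ is a vector that takes each value in $\{J+1,\dots,2J\}$ exactly $b/J$ times. For such a vector, $\sum_i2^{-j_i}=b\kappa$. We use variables $h,g_1,\dots,g_a,f_1,\dots,f_b$. A \emph{ground term} is a variable $g_i$, or a term $f_i\,G_1\cdots G_{j_i}$ in which all $G_l$ are ground. A \emph{short term} is a ground term, or a term $f_i\,G_1\cdots G_r$ with $0\le r<j_i$ in which all $G_l$ are ground. Let $\mathcal F(\mathbf j)$ consist of the terms
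\[
\lambda h.\lambda g_1\ldots\lambda g_a.\lambda f_1\ldots\lambda f_b.\;h\,S_1\cdots S_\nu
\]
that have $N$ leaves, where $\nu$ is arbitrary and all $S_l$ are short.

These terms are closed and normal. To type them, give $g_i$ the type $o$ and $f_i$ the type $o\to\dots\to o$ with $j_i$ arrows. If $S_l$ then has type $\tau_l$, give $h$ the type $\tau_1\to\dots\to\tau_\nu\to o$.

\medskip\noindent
\emph{Step 2: Random short terms.}
Fix $\mathbf j$, and write $|S|$ for the number of leaves of $S$. A random ground term $G$ has head $f_i$ with probability $2\xi2^{-j_i}$, and its $j_i$ arguments are then independent copies of $G$. Otherwise it is a uniformly chosen $g_i$. Since $1-2\xi b\kappa=2\xi b(2-3\kappa)\le2\xi a$, each $g_i$ has probability at most $2\xi$. By induction, a given ground term with $\ell$ leaves has probability at most $2\xi^\ell$.

A random short term $S$ is a copy of $G$ with probability $1/2$. For each $i$ and each $0\le r<j_i$, with probability $\xi2^{-r}$ it is $f_i$ applied to $r$ independent copies of $G$. These latter probabilities add up to $2\xi b(1-\kappa)=1/2$, as they should. A given short term with $\ell$ leaves has probability at most $\xi^\ell$.

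Let $\phi_l$ be the expectation of $5/4$ raised to the number of variable occurrences in the first $l$ generations of $G$. Then $\phi_0=1$. If $\phi_l\le3/2$ and $J$ is large, then
\[
\phi_{l+1}\le\frac54\Big(1+2\xi b\Big(\frac34\Big)^J\Big)\le\frac32 .
\]
So $G$ is almost surely finite and $\EE(5/4)^{|G|}\le3/2$. Consequently, for large $k$,
\begin{equation}\label{eq:moment}
\EE\Big(\frac54\Big)^{|S|}\le\frac34+\frac54\,\xi b\sum_{r\ge0}\Big(\frac34\Big)^r\le3 .
\end{equation}

\medskip\noindent
\emph{Step 3: Most arities can be read off.}
Call $f_i$ \emph{exposed} in a term if it is the head of an argument of some $f_{i'}$. Call a term \emph{good} if all but at most $b/\mu$ of the $f_i$ are exposed. Take independent copies $S_1,S_2,\dots$ of $S$, and let $\nu$ be maximal with $|S_1|+\dots+|S_\nu|\le N-1$. With probability tending to one, uniformly in $\mathbf j$, the following three statements hold.
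\begin{enumerate}
\item[(a)] $|S_l|\le10\log N$ for all $l\le N$.
\item[(b)] $\nu\ge\nu_0:=\lfloor N/10\rfloor$.
\item[(c)] All but at most $b/\mu$ of the $f_i$ are exposed in one of $S_1,\dots,S_{\nu_0}$.
\end{enumerate}
Indeed, by \eqref{eq:moment} and Markov's inequality, (a) fails with probability at most $3N(4/5)^{10\log N}$, and (b) fails with probability at most $3^{N/10}(4/5)^N$. Both bounds tend to zero. For (c), the term $S$ consists of some $f_{i'}$ and a single argument with head $f_i$ with probability $\xi^2b\,2^{-j_i}\ge c\,\mu^{-2/3}/k$, where $c>0$ is a constant. So $f_i$ is exposed in none of $S_1,\dots,S_{\nu_0}$ with probability at most $\exp(-c'\mu^{1/3})$, for a constant $c'>0$. Markov's inequality now gives (c).

When (a)--(c) hold, appending at most $10\log N$ copies of $g_1$ to $S_1,\dots,S_\nu$ produces a good term of $\mathcal F(\mathbf j)$. A given term arises in this way from at most $1+10\log N$ sequences $(S_1,\dots,S_\nu)$. Each of them has probability at most $\xi^{N-1-10\log N}$. Hence the number of good terms in $\mathcal F(\mathbf j)$ is at least
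\[
\frac{\xi^{-(N-1-10\log N)}}{2(1+10\log N)}
=\Big(\frac{4k}3\Big)^N\exp\big(O(J\mu+\log^2k)\big)
=\Big(\frac{4k}3\Big)^Ne^{o(k)} .
\]

\medskip\noindent
\emph{Step 4: Summation over the arity vectors.}
The number of arity vectors is the largest of at most $(b+1)^J$ multinomial coefficients that sum to $J^b$. It is therefore at least $J^b(b+1)^{-J}$. In a term of $\mathcal F(\mathbf j)$, every argument of an $f_{i'}$ is ground. So an exposed $f_i$ appears there with exactly $j_i$ arguments, and the term determines $j_i$. Thus a good term lies in $\mathcal F(\mathbf j)$ for at most $J^{b/\mu}$ vectors $\mathbf j$. The union of the families has at least
\[
\Big(\frac{4k}3\Big)^N\exp\Big(b\Big(1-\frac1\mu\Big)\log J-o(k)\Big)
\]
elements. Since $b\sim k/3$ and $\log J\sim\log\log\mu$, the claim follows.
\end{proof}

\subsection{Asymptotic analysis}
We now sum over $k$ by the discrete Laplace method. The next lemma locates the saddle point and controls the tails.

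\begin{lemma}\label{lem:laplace}
Fix $A>0$ and put
\[
\omega=W(Aen),\qquad k^\star=\frac n\omega,\qquad \Psi_A(n)=\frac nd\Big(\omega-2+\frac1\omega\Big).
\]
Uniformly over admissible $k=sk^\star$, as $n\to\infty$,
\begin{equation}\label{eq:phase}
N\log(Ak)=\Psi_A(n)-\frac ndI(s)-\frac{k^\star}d\,(s\log s-s+1)+O(\log n).
\end{equation}
Moreover, for every constant $C\ge0$,
\begin{equation}\label{eq:tails}
N\log(Ak)+CH(N,k)\le\Psi_A(n)-\frac n{2d}I(s)+O(\eta_n).
\end{equation}
\end{lemma}

\begin{proof}
From $\omega e^\omega=Aen$ we get $\log(Ak^\star)=\omega-1$. Hence
\[
(n-k)\log(Ak)=n\Big(1-\frac s\omega\Big)(\omega-1+\log s).
\]
Expanding the product and using $N=(n-k+1)/d$ gives \eqref{eq:phase}. By the monotonicity of $H$,
\[
H(N,k)\le H(n,sk^\star)\le\max(1,s)\,k^\star\log(2+\omega)=O\big((1+I(s))\,\eta_n\big).
\]
As $s\log s-s+1\ge0$ and $\eta_n=o(n)$, we obtain \eqref{eq:tails}.
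\end{proof}

\begin{theorem}[Asymptotic number of typable terms]\label{thm:count}
Let $\omega_n=W(4en/3)$. The number of typable closed terms of size $n$ satisfies
\[
\log T_n=\frac nd\Big(\omega_n-2+\frac1{\omega_n}\Big)+\delta_n,
\]
where, for some constant $C$ and as $n\to\infty$,
\[
\Big(\frac13-o(1)\Big)\frac{n\log\log\log n}{\log n}\le\delta_n\le C\,\frac{n\log\log n}{\log n}.
\]
The probability that a uniformly random closed term of size $n$ is typable is
\[
\frac{T_n}{L_n}=3^{-n/d}\exp\Big(O\Big(\frac{n\log\log n}{\log n}\Big)\Big).
\]
Both statements remain true if only normal terms are counted.
\end{theorem}

\begin{proof}
\emph{Step 1: Upper bound.}
There are at most $n$ admissible values of $k$. By \eqref{eq:upper} and by \eqref{eq:tails} with $A=4/3$,
\begin{equation}\label{eq:sumU}
T_n\le\sum_kU_{N,k}\le\exp\big(\Psi_{4/3}(n)+O(\eta_n)\big).
\end{equation}

\medskip\noindent
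\emph{Step 2: Lower bound.}
Choose an admissible $k$ with $|k-n/\omega_n|\le d$. Then $s=1+O(\omega_n/n)$, so \eqref{eq:phase} gives $N\log(4k/3)=\Psi_{4/3}(n)+O(\log n)$. We have $k\sim n/\log n$ and $N/k\sim(\log n)/d$. Thus Proposition~\ref{prop:lower} applies and yields the lower bound for $\delta_n$.

\medskip\noindent
\emph{Step 3: Comparison with all terms.}
The same two steps with $A=4$, based on Lemma~\ref{lem:untyped}, give $\log L_n=\Psi_4(n)+O(\eta_n)$. By \eqref{eq:W},
\begin{equation}\label{eq:Psi}
\Psi_A(n)=\frac nd\log\frac{An}{e\log n}+O(\eta_n).
\end{equation}
Therefore $\log(T_n/L_n)=-\frac nd\log3+O(\eta_n)$. All the lower bounds used here count normal terms, which proves the last assertion.
\end{proof}

\begin{remark}
For variables of size zero, \eqref{eq:W} and \eqref{eq:Psi} give
\[
T_n=\Big(\frac{4n}{3e\log n}\Big)^ne^{O(\eta_n)}=\Big(\frac43\Big)^{n+o(n)}B_n .
\]
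The error $\eta_n/n$ in the rate tends to zero very slowly, so the constant should not be expected to show in exhaustive counts. The lower bound for $\delta_n$ shows that the error term in Theorem~\ref{thm:count} cannot be reduced to $O(n/\log n)$.
\end{remark}

\section{Distribution of the number of abstractions and of the ranks}\label{sec:laws}

We turn to the shape of a uniformly random typable closed term $M_n$ of size $n$. Let $K_n$ be its number of abstractions. Fix positive integers $R_n$ with $R_n\to\infty$ and $R_n=o(\log n)$, and put $Y_n=Y_{R_n}(M_n)$. With the convention $0^0=1$, define
\[
\gamma(\alpha)=\frac{(2-\alpha)^{2-\alpha}}{(4-4\alpha)^{1-\alpha}}\qquad(0\le\alpha\le1).
\]
This function is continuous, and $\gamma(0)=\gamma(1)=1$. Its logarithmic derivative is $\log\frac{4-4\alpha}{2-\alpha}$, so its unique maximum is $\gamma(2/3)=4/3$.

\begin{theorem}[Shape of a random typable term]\label{thm:laws}
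The pair $(K_n\omega_n/n,\;dY_n/n)$ satisfies a large deviation principle on $(0,\infty)\times[0,1]$ with speed $n/d$ and good rate function
\[
\mathcal I(s,\alpha)=s-1-\log s+\log\frac4{3\gamma(\alpha)} .
\]
In particular, $K_n\log n/n\to1$ in probability, and the proportion of applications of $M_n$ that have rank greater than $R_n$ tends to $2/3$ in probability.
\end{theorem}

\begin{proof}
We use the following standard criterion~\cite[Theorem~4.1.11 and Lemma~1.2.18]{DZ}. It suffices that the sequence is exponentially tight and that, for every point, the upper and lower exponential rates of its neighbourhoods tend to $-\mathcal I$ as the neighbourhoods shrink. Throughout, we write $k=sn/\omega_n$.

\medskip\noindent
\emph{Step 1: Exponential tightness.}
By \eqref{eq:upper}, \eqref{eq:tails} and Theorem~\ref{thm:count},
\[
\PP(K_n=k)\le\exp\Big(-\frac n{2d}I(s)+O(\eta_n)\Big).
\]
The sublevel sets of $I$ are compact in $(0,\infty)$, so the sequence is exponentially tight. From now on $s$ stays in a compact set. Then $N=n/d+o(n)$, and \eqref{eq:phase} gives
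\begin{equation}\label{eq:local}
\frac{(4k/3)^N}{T_n}=\exp\Big(-\frac ndI(s)+o(n)\Big).
\end{equation}

\medskip\noindent
\emph{Step 2: Upper bound.}
Fix $\vartheta\in(0,2)$ and apply \eqref{eq:tilted} with $R=R_n$. The quantities $kR_n$, $H(N,k)$ and $Nz^{R_n}$ are all $o(n)$. So for an integer $Y=\alpha n/d$ we get, uniformly in $\alpha\in[0,1]$,
\[
\PP(K_n=k,\,Y_n=Y)\le\frac{(k/z)^N\vartheta^Y}{T_n}\,e^{o(n)}
=\exp\Big(\frac nd\Big(-I(s)+\log\frac{3\vartheta^\alpha}{4z}\Big)+o(n)\Big).
\]
There are only polynomially many pairs $(k,Y)$. Hence the upper rate at a point $(s,\alpha)$ is at most $-I(s)+\log(3\vartheta^\alpha/(4z))$, for every $\vartheta$. For $0<\alpha<1$, the choice $\vartheta=(4-4\alpha)/(2-\alpha)$ gives $\vartheta^\alpha/z=\gamma(\alpha)$. For $\alpha=0$ let $\vartheta\to2$, and for $\alpha=1$ let $\vartheta\to0$. In every case the upper rate is at most $-\mathcal I(s,\alpha)$.

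\medskip\noindent
\emph{Step 3: Lower bound.}
By the continuity of $\gamma$ we may assume $0<\alpha<1$. Given $s$, take an admissible $k\sim sn/\omega_n$, and put $i=\lfloor\alpha N/2\rfloor$, $a=\lfloor\alpha k/2\rfloor$ and $b=k-1-a$. We use $a$ variables of type $o$, $b$ variables of type $o\to o$, and one further variable $h$. All of them are bound at the top of the term, in a fixed order.

The body is $h\,S_1\cdots S_{2i}$ and has $N$ leaves. Exactly $i$ of the $S_l$ are single variables of type $o\to o$. Each of the other $i$ is a chain $f(f'(\cdots(g)\cdots))$, in which zero or more variables of type $o\to o$ are applied to a variable of type $o$. These terms are typable, and their number is
\[
\binom{2i}{i}\binom{N-2-i}{i-1}a^ib^{N-1-i}.
\]
By Stirling's formula this equals
\[
k^N\Big(2^\alpha\,\frac{(1-\alpha/2)^{2-\alpha}}{(1-\alpha)^{1-\alpha}}\Big)^Ne^{o(n)}
=\big(k\gamma(\alpha)\big)^Ne^{o(n)} .
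\]
Each of these terms has $2i-R_n\sim\alpha n/d$ applications of rank greater than $R_n$. Together with \eqref{eq:local}, this shows that the lower rate at $(s,\alpha)$ is at least $-\mathcal I(s,\alpha)$.

The function $\mathcal I$ vanishes only at $(1,2/3)$. The laws of large numbers follow, because a term with $o(n)$ abstractions has $n/d+o(n)$ applications.
\end{proof}

\begin{remark}
The factor $4/3$ is entirely due to long argument lists. By Theorem~\ref{thm:laws} at $\alpha=0$, the number of typable closed terms with all ranks at most $R_n$ is at most $4^{-n/d+o(n)}L_n$. Remark~\ref{rem:chains} shows that this bound is attained. For $d=1$ it equals $B_ne^{o(n)}$.
\end{remark}

\section{Uniform sampling of typable terms}\label{sec:sampler}

One can sample typable terms by generating closed terms until a typable one appears~\cite{GL}. By Theorem~\ref{thm:count}, this takes $3^{n/d+o(n)}$ trials on average. The coloured trees of Section~\ref{sec:trees} lead to a faster method. As in the sampler of~\cite{ABDG}, and earlier in Stam's algorithm for set partitions~\cite{Stam}, we draw $k$ first. The factor $1/k!$ in \eqref{eq:U} compensates for the $k!$ trees that represent one term.

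We use the standard parameters, so all weights and all $U_{N,k}$ are rational numbers of polynomial bit length. The typing rules form a system of equations between types. If it is solvable, it has a most general solution, unique up to renaming of type variables~\cite{Hin}. Replacing all type variables by $o$ gives the \emph{canonical typing}. The \emph{canonical code} of a numbered typable term is the code built from this typing. Put $U_n=\sum_kU_{N,k}$, where $k$ runs over the admissible values.

\begin{algorithm}[ht]
\caption{Uniform sampler for typable closed terms}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A size $n$ for which an admissible $k$ exists.
\STATE Draw an admissible $k$ with probability $U_{N,k}/U_n$, and put $m=N+k$.
\STATE Draw a table $\mathbf u$ with probability $q(\mathbf u)$. Restart if one of its words is longer than $m$.
\STATE Draw a $\mathbf u$-coloured tree $t$ with $m$ nodes, each with probability $w(t)$. Restart with the remaining probability.
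\STATE Restart unless $(\mathbf u,t)$ is the canonical code of a numbered typable closed term $M$ with $k$ abstractions.
\STATE With probability $1/\big(k!\,U_{N,k}\,q(\mathbf u)\,w(t)\big)$, forget the numbering and return $M$. Otherwise restart.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sampler}
Algorithm~\ref{alg} returns a uniformly random typable closed term of size $n$. Its expected running time is $\exp(O(n\log\log n/\log n))$.
\end{theorem}

\begin{proof}
Line 3 is well defined by Lemma~\ref{lem:total}, and the probability in line 5 is at most $1$ by Lemma~\ref{lem:code}. Let $M$ be a typable closed term of size $n$ with $k$ abstractions. Its $k!$ numberings have distinct canonical codes. None of them is discarded in line 2, since $\ell_y\le m-1$ for every letter $y$. So one round returns $M$ with probability
\[
k!\cdot\frac{U_{N,k}}{U_n}\cdot q(\mathbf u)\,w(t)\cdot\frac1{k!\,U_{N,k}\,q(\mathbf u)\,w(t)}=\frac1{U_n}.
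\]
This does not depend on $M$, so the output is uniform. The expected number of rounds is $U_n/T_n$, which is $e^{O(\eta_n)}$ by \eqref{eq:sumU} and Theorem~\ref{thm:count}.

It remains to see that one round takes expected polynomial time. In line 2, each word has a geometrically distributed length and independent uniform entries. Line 3 is carried out by the recursive method~\cite{FZV}. For each colour and each size up to $m$, we compute the total weight of the coloured trees with that root colour and size. Alongside, for each letter $y$ and each $r<m$, we compute the total weight of the possible lists of the first $r$ subtrees of a node labelled $y$, again by size. These polynomially many rational numbers have polynomial bit length and are obtained by convolutions. The tree is then drawn from the root downwards.

In line 4, we can check directly whether the tree represents a closed term. The canonical typing is found by unification, which takes polynomial time when types are stored as directed acyclic graphs~\cite{PW}. The colours and the table can be read off this graph. Finally, random choices with rational probabilities take expected polynomial time.
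\end{proof}

\section{Conclusion}

We have determined the exponential rate at which typable terms become rare among closed $\lambda$-terms whose variables have constant size. The divergent counting series was handled by summing over the number of abstractions. The rate itself comes from two facts: the relation between a function type and its argument type has no cycles, and a variable used once accepts arbitrary arguments. The same analysis describes a typical typable term and gives a subexponential uniform sampler.

Several questions remain. The bounds for $\delta_n$ in Theorem~\ref{thm:count} differ by a factor of order $\log\log n/\log\log\log n$. We expect the lower bound to be closer to the truth, because the upper bound ignores the scopes of the variables and uses only four colours. An asymptotic equivalent for $T_n$ would require much finer information about the types that occur.

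We also do not know whether typable terms can be sampled uniformly in polynomial time, and we make no claim that Algorithm~\ref{alg} is practical with the present constants. Finally, our method needs a typical variable to occur many times. It does not apply to the unary de Bruijn size of~\cite{BGLZ,BGT}, for which the growth rate of typable terms remains open.

\end{document}
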